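\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\id}{\mathrm{id}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\nov}[1]{(\!({#1})\!)}
\newcommand{\powers}[1]{[\![{#1}]\!]}

\begin{document}

\title[Finite domination by truncation]%
{Finite domination over strongly $\bZ$-graded rings by truncation of homotopies}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  Let $L$ be a strongly $\bZ$-graded ring. By a theorem of
  \textsc{H\"uttemann} and \textsc{Steers}, a bounded complex of
  finitely generated free $L$-modules is finitely dominated over the
  degree~$0$ subring precisely when its \textsc{Novikov} homology
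  vanishes. We give a short elementary proof. Each implication comes
  from composing a chain homotopy with a truncation of formal series,
  and computing the resulting error term.
\end{abstract}

\maketitle

\section{Novikov homology over strongly $\bZ$-graded rings}

\subsection*{The criterion for finite domination}

Throughout, rings have a unit and modules are right modules. Let $K$
be a subring of a ring~$L$. A bounded complex~$C$ of $L$-modules is
called {\it $K$-finitely dominated\/} if there are a bounded
complex~$D$ of finitely generated free $K$-modules and $K$-linear
chain maps $\alpha \colon C \to D$ and $\beta \colon D \to C$ such
that $\beta\alpha$ is $K$-linearly homotopic to~$\id_{C}$. (It is
equivalent to ask that $C$ have the homotopy type, over~$K$, of a
bounded complex of finitely generated projective modules
\cite[Proposition~3.2~(ii)]{Ran85}.)

For the \textsc{Laurent} polynomial ring $L = K[t,t^{-1}]$,
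\textsc{Ranicki} \cite[Theorem~2]{Ran95} showed that a bounded complex
of finitely generated free $L$-modules is $K$-finitely dominated
exactly when it becomes acyclic over both of the formal
\textsc{Laurent} series rings $K\nov{t}$ and~$K\nov{t^{-1}}$. The same
holds for twisted \textsc{Laurent} polynomial rings
\cite[Theorem~6]{HK07}. \textsc{H\"uttemann} and \textsc{Steers}
discovered that it holds for the following larger class of rings.

\begin{definition}
  A $\bZ$-graded ring $L = \bigoplus_{k \in \bZ} R_{k}$ is {\it
    strongly graded\/} (\textsc{Dade} \cite{Dad80}) if
  $R_{k} R_{\ell} = R_{k+\ell}$ for all integers $k$ and~$\ell$. The
  {\it \textsc{Novikov} rings\/} of a $\bZ$-graded ring~$L$ are
  \[
    R\nov{t} = \bigoplus_{k<0} R_{k} \oplus \prod_{k \geq 0} R_{k}
    \quad \text{and} \quad
    R\nov{t^{-1}} = \prod_{k \leq 0} R_{k} \oplus \bigoplus_{k>0} R_{k} \ ,
  \]
  with the usual multiplication of formal series.
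\end{definition}

Here $t$ is only part of the notation; $L$ need not have a homogeneous
unit of degree~$1$. As in any graded ring, we have $1 \in R_{0}$
\cite[Proposition~1.4]{Dad80}, so $R_{0}$ is a subring.

\begin{theorem}[{\textsc{H\"uttemann} and \textsc{Steers} \cite[Theorem~1.3]{HS16}}]
  \label{thm:main}
  Suppose that $L = \bigoplus_{k \in \bZ} R_{k}$ is strongly graded. A
  bounded complex~$C$ of finitely generated free $L$-modules is
  $R_{0}$-finitely dominated if and only if the two complexes
  \[
    C^{+} = C \otimes_{L} R\nov{t} \qquad \text{and} \qquad
    C^{-} = C \otimes_{L} R\nov{t^{-1}}
  \]
  are acyclic.
\end{theorem}

The purpose of this note is to prove Theorem~\ref{thm:main} by two
short calculations with chain homotopies. The only homological input
is that a bounded acyclic complex of free modules is contractible.

\medbreak

The proof in~\cite{HS16} obtains the ``if'' part from sheaves on a
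non-commutative projective line and their hypercohomology. It obtains
the ``only if'' part from a canonical resolution, an algebraic torus,
the \textsc{Mather} trick and a truncated totalisation of a
bicomplex. These methods are developed further in \cite{Hut18}
and~\cite{HS22}. For twisted \textsc{Laurent} polynomial rings,
\textsc{Fisher} \cite[\S3]{Fis25} has given a short proof based on a
long exact sequence, \textsc{Shapiro}'s lemma, \textsc{Brown}'s
homological criterion for finiteness~\cite{Bro75} and a cardinality
argument. None of these tools is needed below, and the dominating
complex is found as an explicit subcomplex of~$C$.

Several of the ideas we do use are old. Measuring chains by their
supports, truncating \textsc{Novikov} series, and pushing cycles to
infinity with a bounded lag belong to the theory of
\textsc{Sikorav}~\cite{Sik87} and of \textsc{Bieri} and
\textsc{Renz}~\cite{BR88} for group rings. See \textsc{Farber},
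\textsc{Geoghegan} and \textsc{Sch\"utz} \cite[\S\S2--3]{FGS10} for an
account; their arguments are the closest relatives of our~\S3. The
commutator of a multiplication operator with a truncation is familiar
from \textsc{Toeplitz} operators and from \textsc{Tate}'s construction
of residues~\cite{Tat68}. Partitions of unity are used as the main
tool for strongly graded rings in~\cite{HS16}. What this note
contributes is the way these ideas are combined in the
identities~\eqref{eq:if} and~\eqref{eq:onlyif}.

\subsection*{Structure of the paper}

In the rest of~\S1 we fix notation, express finite domination in terms
of supports, and introduce the truncation maps. The ``if'' part of
Theorem~\ref{thm:main} is proved in~\S2, and the ``only if'' part
in~\S3. From now on $L$ and~$C$ are as in the theorem.

\subsection*{Partitions of unity}

Since $1 \in R_{k} R_{-k}$, for each integer~$k$ there is a finite sum
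\[
  1 = \sum_{j} u_{j} v_{j} \qquad \text{with } u_{j} \in R_{k}
  \text{ and } v_{j} \in R_{-k} \ ,
\]
called a {\it partition of unity of type $(k,-k)$}. The maps
$r \mapsto (v_{j}r)_{j}$ and $(r_{j})_{j} \mapsto \sum_{j} u_{j}r_{j}$
exhibit $R_{k}$ as a retract of a finitely generated free
$R_{0}$-module. This gives the well-known fact that {\it each $R_{k}$
  is finitely generated projective over~$R_{0}$}.

\subsection*{Weights and windows}

After re-indexing we have $C_{n} = 0$ unless $0 \leq n \leq m$. Choose
bases, so that $C_{n} = L^{r_{n}}$ consists of column vectors and the
differential~$d$ is left multiplication by matrices over~$L$. The
product $\widehat L = \prod_{k \in \bZ} R_{k}$ is an $L$-bimodule, and
the same matrices define the complex of right $L$-modules
\[
  \widehat C = C \otimes_{L} \widehat L \ , \qquad
  \widehat C_{n} = \prod_{k \in \bZ} (R_{k})^{r_{n}} \ .
\]
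We call $k$ the {\it weight}, to distinguish it from the chain
degree~$n$. The {\it support\/} of a chain is the set of weights in
which it has a non-zero component. Then $C^{+}$, $C^{-}$ and~$C$ are
the subcomplexes of~$\widehat C$ formed by the chains whose support is
bounded below, bounded above and finite, respectively.

Write $W[i,j] \subseteq \widehat C$ for the $R_{0}$-submodule of
chains supported in weights $k$ with $i \leq k \leq j$, allowing
$i = -\infty$ and $j = \infty$. If $i$ and~$j$ are both finite we call
$W[i,j]$ a {\it window}. A window is a finite direct sum of
modules~$R_{k}$, so it is finitely generated projective
over~$R_{0}$. Conversely, each finitely generated $R_{0}$-submodule
of~$C$ lies in a window. In particular, {\it an $R_{0}$-linear map
  $C \to C$ takes any window into some window}.

Fix $a \geq 0$ such that all entries of the matrices of~$d$ lie in
$\bigoplus_{|k| \leq a} R_{k}$. Then
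\begin{equation}
  \label{eq:shift}
  d\,W[i,j] \subseteq W[i-a,\,j+a] \quad \text{and} \quad
  W[i,j] \cdot R_{k} \subseteq W[i+k,\,j+k] \ .
\end{equation}

\begin{lemma}
  \label{lem:window}
  The complex~$C$ is $R_{0}$-finitely dominated if and only if there
  is an $R_{0}$-linear map $h \colon C \to C$ of chain degree~$1$ such
  that the image of $f = \id - dh - hd$ lies in a window.
\end{lemma}

\begin{proof}
  Given a finite domination $(D, \alpha, \beta)$, choose $h$ with
  $\id - dh - hd = \beta\alpha$. The image of this map is contained in
  the finitely generated module~$\beta(D)$, hence in a window.

  Conversely, suppose that $f(C) \subseteq W[-N,N]$, and put
  \[
    P_{n} = C_{n} \cap W[-N-(m-n)a,\ N+(m-n)a] \ .
  \]
  By~\eqref{eq:shift} this defines a bounded subcomplex $P$ of~$C$. It
  consists of finitely generated projective $R_{0}$-modules and
  contains~$f(C)$. So the chain map $f \simeq \id$ factors
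  through~$P$. Adding to each non-zero $P_{n}$ a finitely generated
  complement, with zero differential, makes $P$ a direct summand of a
  bounded complex of finitely generated free modules.
\end{proof}

\subsection*{Truncation}

Let $p \colon \widehat C \to \widehat C$ be the $R_{0}$-linear
projection onto the components of weight $\geq 0$, and let
$q = \id - p$ be the projection onto those of weight $<0$. Note that
\[
  q(C^{+}) \subseteq C \qquad \text{and} \qquad p(C^{-}) \subseteq C \ .
\]
The failure of $p$ and~$q$ to be chain maps is measured by
\begin{equation}
  \label{eq:theta}
  \theta = dp - pd = qd - dq = qdp - pdq \ .
\end{equation}
By~\eqref{eq:shift} the map $qdp$ takes values in $W[-a,-1]$, and
$pdq$ takes values in $W[0,a-1]$. Hence
\begin{equation}
  \label{eq:small}
  \theta (\widehat C) \subseteq W[-a,a] \ .
\end{equation}

\section{Vanishing Novikov homology implies finite domination}

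\subsection*{Splicing two contractions}

We keep the negative half of a contraction of~$C^{+}$ and the
non-negative half of a contraction of~$C^{-}$.

\begin{proof}[Proof of Theorem~\ref{thm:main}, ``if'' part]
  The complexes $C^{\pm}$ are bounded, acyclic and free over the
  respective \textsc{Novikov} rings. So they have contractions
  $s^{\pm}$, which are in particular $R_{0}$-linear and satisfy
  $ds^{\pm} + s^{\pm}d = \id$. Restrict both to~$C$, and define
  \[
    h = qs^{+} + ps^{-} \colon C \longrightarrow C \ .
  \]
  By~\eqref{eq:theta} we have $dq = qd - \theta$ and
  $dp = pd + \theta$. Therefore
  \begin{equation}
    \label{eq:if}
    \begin{aligned}
      dh + hd & = q(ds^{+} + s^{+}d) + p(ds^{-} + s^{-}d)
                  - \theta s^{+} + \theta s^{-} \\
              & = \id - \theta (s^{+} - s^{-}) \ .
    \end{aligned}
  \end{equation}
  By~\eqref{eq:small} the image of $\theta(s^{+} - s^{-})$ lies in the
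  window $W[-a,a]$, and Lemma~\ref{lem:window} applies.
\end{proof}

\begin{remark}
  This argument works for every $\bZ$-graded ring whose components are
  finitely generated projective right $R_{0}$-modules, whether or not
  the grading is strong.
\end{remark}

\section{Finite domination implies vanishing Novikov homology}

\subsection*{Raising the weight of a cycle}

We now apply the homotopy from Lemma~\ref{lem:window} to the negative
half of a \textsc{Novikov} cycle.

\begin{lemma}
  \label{lem:push}
  Suppose that $C$ is $R_{0}$-finitely dominated. Then there is an
  integer $c \geq 0$ with the following property: for every
  $k \in \bZ$ and every cycle $x \in W[k,\infty]$ there is a chain
  $y \in W[k-c,\infty]$ such that $x - dy \in W[k+1,\infty]$.
\end{lemma}

\begin{proof}
  Take $h$ and $f = \id - dh - hd$ as in Lemma~\ref{lem:window}. Since
  $f(C)$ lies in a window and $h$ takes windows into windows, we can
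  choose first $e < 0$ and then $c \geq 0$ such that
  \[
    f(C) + h\big(W[-a,a]\big) \subseteq W[e+1,\infty]
    \quad \text{and} \quad
    h\big(W[e,-1]\big) \subseteq W[e-c,\infty] \ .
  \]

  First let $k = e$. Then $qx \in W[e,-1] \subseteq C$, so $y = hqx$
  is defined and lies in $W[e-c,\infty]$. As $dx = 0$, we have
  $dqx = -\theta x$ by~\eqref{eq:theta}. Consequently
  \begin{equation}
    \label{eq:onlyif}
    x - dy = px + (\id - dh)qx = px + fqx - h\theta x \ .
  \end{equation}
  All three terms on the right lie in $W[e+1,\infty]$: the first
  because $e<0$, the other two by~\eqref{eq:small} and the choice
  of~$e$.

  For general~$k$, take a partition of unity
  $1 = \sum_{j} u_{j}v_{j}$ of type $(e-k,\,k-e)$. Since $d$ is right
  $L$-linear, each $xu_{j}$ is a cycle in $W[e,\infty]$. The first
  case provides $y_{j} \in W[e-c,\infty]$ with
  $xu_{j} - dy_{j} \in W[e+1,\infty]$. By~\eqref{eq:shift}, the chain
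  $y = \sum_{j} y_{j}v_{j}$ lies in $W[k-c,\infty]$, and
  \[
    x - dy = \sum_{j} (xu_{j} - dy_{j})\,v_{j} \in W[k+1,\infty] \ .
    \qedhere
  \]
\end{proof}

\subsection*{Summing the corrections}

It remains to iterate the lemma.

\begin{proof}[Proof of Theorem~\ref{thm:main}, ``only if'' part]
  Let $x$ be a cycle of~$C^{+}$, say $x \in W[k,\infty]$. Starting
  from $x_{k} = x$, Lemma~\ref{lem:push} yields cycles
  $x_{\ell} \in W[\ell,\infty]$ and chains
  $y_{\ell} \in W[\ell-c,\infty]$ with
  $x_{\ell+1} = x_{\ell} - dy_{\ell}$ for all $\ell \geq k$. Only
  finitely many $y_{\ell}$ contribute to any given weight, so
  $y = \sum_{\ell \geq k} y_{\ell}$ is a well-defined element of
  $W[k-c,\infty] \subseteq C^{+}$. For every $\ell \geq k$ we have,
  by~\eqref{eq:shift},
  \[
    x - dy = x_{\ell} - d\Big( \sum_{i \geq \ell} y_{i} \Big)
    \in W[\ell-c-a,\,\infty] \ .
  \]
  Hence $x = dy$, and $C^{+}$ is acyclic.

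  Replacing $R_{k}$ by~$R_{-k}$ gives another strong grading of~$L$,
  with the same degree~$0$ subring and with the two \textsc{Novikov}
  rings interchanged. So $C^{-}$ is acyclic too.
\end{proof}

\begin{remark}
  For this implication it is not enough that the $R_{k}$ are finitely
  generated projective. Let $K$ be a field and let $L = K[t]$, with
  $t$ of degree~$1$. The two-term complex $t \colon L \to L$ is
  homotopy equivalent over~$K$ to the module~$K$. But here
  $R\nov{t} = K\powers{t}$, in which $t$ is not invertible.
\end{remark}

\raggedright

\end{document}
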